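\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}

\begin{document}

\title{A Maximum Principle for Continuous Regular Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function $f:[0,1]\to[0,1]$ is $r$-regular when the base $r$ expansions of the
points on its graph form the language of a B\"uchi automaton. Block Gorman et al.\
used metric geometry to prove that such a function, if continuous, is locally affine
with rational coefficients outside a nowhere dense null set. We give an elementary
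proof of about one page. Up to additive constants, $f$ has finitely many
magnifications, and the theorem follows by looking at an extremal one. We also obtain
that differentiable regular functions are affine even when the input and output bases
differ, and that differentiability can be tested in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Chaudhuri, Sankaranarayanan, and Vardi~\cite{CSV} asked what can be said, and what can
be decided, about a real function whose graph is described by an automaton on infinite
words. Let $r,s\geq 2$ be integers. We call $f:[0,1]\to[0,1]$
\textbf{$(r,s)$-regular} if some non-deterministic B\"uchi automaton, reading any base
$r$ expansion of $x$ and any base $s$ expansion of $y$ in parallel, accepts exactly
when $f(x)=y$. We shorten $(r,r)$-regular to \textbf{$r$-regular}. A function on an
interval is \textbf{$\Q$-affine} if it is affine with rational coefficients.

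\medskip
The purpose of this note is to give a short proof of the main theorem of Block Gorman,
Hieronymi, Kaplan, Meng, Walsberg, Wang, Xiong, and Yang~\cite{CRF}.

\begin{thmA}
Every continuous $r$-regular function $f:[0,1]\to[0,1]$ is locally $\Q$-affine outside
a closed, nowhere dense set of Lebesgue measure zero.
\end{thmA}

\noindent We also recover the more precise form in~\cite[Theorem 5.1]{CRF}; see
Theorem~\ref{thm:slopes}. The same method yields the following.

\begin{thmB}
Every differentiable $(r,s)$-regular function is $\Q$-affine, and is constant if
$r\neq s$. Whether an $(r,s)$-regular function is differentiable can be decided in
polynomial time from a B\"uchi automaton recognizing it.
\end{thmB}

\noindent For $r=s$, and with $\operatorname{PSPACE}$ in place of polynomial time, this
is~\cite[Theorem B]{CRF}, where the question for unequal bases is left open. Affineness
under various smoothness assumptions, and for various machine models, goes back to
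Muller~\cite{Muller}, Lisovik and Shkaravskaya~\cite{LS}, Kone\v{c}n\'y~\cite{Konecny},
Anashin~\cite{Anashin}, and Hieronymi and Walsberg~\cite{HW}. Franklin et
al.~\cite{FHMNT} identify the continuous $2$-regular functions with those computed by
non-deterministic transducers, and point out that affineness of differentiable
$2$-regular functions then follows from~\cite{LS}.

\medskip
The only earlier proof of Theorem A known to us is the original one. It uses the
Lipschitz bound from~\cite{CSV} and the description of recognizable sets as
graph-directed attractors from~\cite{CLR}. After determinizing the automaton, it handles
the strongly connected case by extending a Hausdorff measure argument of
Hutchinson~\cite{Hutch}, and reduces to that case by analyzing sinks. Nullity is then
obtained separately, from porosity and the Lebesgue density theorem.

\medskip
We replace all of these steps by two observations. First, splicing two runs shows that
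the magnifications of $f$ on $r$-adic intervals fall into finitely many classes modulo
$1$, and continuity turns congruence modulo $1$ into equality up to a constant. Second,
both the density of the exceptional set in an $r$-adic interval and the slope of the
chord of $f$ over it are averages of the same quantities on smaller intervals. Where the
pair (density, slope) is lexicographically largest, $f$ must therefore be affine, and so
the largest density is zero.

\medskip
Both observations have familiar ancestors. The first combines the classical subset
construction with the idea of a finite kernel, as in Adamczewski and Bell~\cite{AB} and
Charlier, Leroy, and Rigo~\cite{CLR}. The second is the maximum principle for harmonic
functions on a finite Markov chain, applied to the well-known martingale of chord slopes
(see for instance~\cite{BMN}). No result from these sources is assumed.

\section{Preliminaries}

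We write $\lambda$ for Lebesgue measure. Intervals have positive length, and topological
notions are relative to $[0,1]$.

\subsection{Words and expansions}
Let $\Sigma_r:=\{0,\dots,r-1\}$, and let $\Sigma_r^*$ and $\Sigma_r^\omega$ be the sets
of finite and of infinite words over $\Sigma_r$. For a word $w=w_1w_2\dots$ of either
kind, put $v_r(w):=\sum_i w_ir^{-i}$. If $u$ is a finite word of length $|u|$, then
\begin{equation}\label{eq:shift}
r^{|u|}v_r(uw)=r^{|u|}v_r(u)+v_r(w)\in\Z+v_r(w).
\end{equation}
The \textbf{$r$-adic interval} of $u$ is $J_u:=[v_r(u),v_r(u)+r^{-|u|}]$. For each $n$,
the intervals $J_{ut}$ with $t\in\Sigma_r^n$ divide $J_u$ into $r^n$ equal parts. If $w$
and $y$ have the same length, $w\times y$ denotes the word $(w_1,y_1)(w_2,y_2)\dots$.

\subsection{B\"uchi automata}
A \textbf{B\"uchi automaton} $\calA=(Q,\Sigma,\Delta,I,F)$ consists of a finite state
set $Q$, a finite alphabet $\Sigma$, labeled edges
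$\Delta\subseteq Q\times\Sigma\times Q$, and sets $I,F\subseteq Q$. An
\textbf{accepting run} is an infinite path that starts in $I$ and visits $F$ infinitely
often. The labels of accepting runs form the language $L(\calA)$. We say that $\calA$
\textbf{recognizes} the $(r,s)$-regular function $f$ if
\[
L(\calA)=\{w\times y \ :\ w\in\Sigma_r^\omega,\ y\in\Sigma_s^\omega,\
f(v_r(w))=v_s(y)\}.
\]
A set $X\subseteq[0,1]$ is \textbf{$r$-recognizable} if
$\{w\in\Sigma_r^\omega : v_r(w)\in X\}$ is the language of a B\"uchi automaton. The
following fact is needed only for the recognizability assertion in
Theorem~\ref{thm:slopes}, and not for Theorems A and B.

\begin{fact}[B\"uchi~\cite{Buchi}]\label{fact:buchi}
Languages of B\"uchi automata are closed under boolean combinations, and under images
and preimages by coordinate projections of a product alphabet.
\end{fact}

\section{Magnifications}\label{s:mag}

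Fix a continuous $(r,s)$-regular function $f$ and a B\"uchi automaton
$\calA=(Q,\Sigma_r\times\Sigma_s,\Delta,I,F)$ recognizing it. For $u\in\Sigma_r^*$, the
\textbf{magnification} of $f$ on $J_u$ is the continuous function $f_u:[0,1]\to\R$ given
by
\[
f_u(x):=s^{|u|}f\big(v_r(u)+r^{-|u|}x\big).
\]
Let $R(u)\subseteq Q$ be the set of states that can be reached from $I$ along a path
labeled $u\times z$ for some $z\in\Sigma_s^{|u|}$.

\begin{lem}\label{lem:splice}
Let $u,u'\in\Sigma_r^*$, possibly of different lengths. If $R(u)=R(u')$, then
$f_u-f_{u'}$ is an integer constant.
\end{lem}

\begin{proof}
Let $x=v_r(w)$ with $w\in\Sigma_r^\omega$. Write a base $s$ expansion of $f(v_r(uw))$ as
$zy$ with $|z|=|u|$, and take an accepting run labeled $uw\times zy$. After $|u|$ steps
it is in a state $q\in R(u)=R(u')$. Replace these steps by a path from $I$ to $q$ with a
label $u'\times z'$. The result is an accepting run labeled $u'w\times z'y$. Hence
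\[
f_u(x)=s^{|z|}v_s(zy)\quad\text{and}\quad f_{u'}(x)=s^{|z'|}v_s(z'y).
\]
By~\eqref{eq:shift}, both numbers lie in $\Z+v_s(y)$. So $f_u-f_{u'}$ is a continuous
function from $[0,1]$ to $\Z$, and is therefore constant.
\end{proof}

\begin{cor}\label{cor:rational}
If $f$ is affine on an interval, then it is $\Q$-affine there.
\end{cor}

\begin{proof}
Given $u\in\Sigma_r^*$, choose $i\neq j$ with $R(u0^i)=R(u0^j)$. Evaluating at $0$ in
Lemma~\ref{lem:splice} gives $s^{|u|}(s^i-s^j)f(v_r(u))\in\Z$. Thus $f$ is rational at
each of the rational points $v_r(u)$, and every subinterval of $[0,1]$ contains two of
them.
\end{proof}

\begin{exa}
Let $d(x)$ be the distance from $x$ to the middle-thirds Cantor set. This is the basic
example of a $3$-regular function in~\cite{CRF}. Up to integer constants it has four
magnifications: $d(x)$, $\min\{x,1-x\}$, $x$, and $-x$. Their chords over $[0,1]$ have
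slopes $0$, $0$, $1$, and $-1$, and the extreme slopes belong to the affine ones.
\end{exa}

\section{Proof of Theorem A}

We keep the notation of Section~\ref{s:mag} and assume $r=s$. After proving Theorem A,
we read off the following refinement.

\begin{thm}\label{thm:slopes}
There are $\alpha_1,\dots,\alpha_m\in\Q$ and pairwise disjoint open $r$-recognizable
sets $U_1,\dots,U_m\subseteq[0,1]$ whose union has measure one, such that $f$ is affine
with slope $\alpha_i$ on every connected component of $U_i$.
\end{thm}

\subsection{The maximum principle}
Let $C$ be the set of points of $[0,1]$ having no neighborhood on which $f$ is affine.
For $u\in\Sigma_r^*$, put
\[
\delta(u):=r^{|u|}\lambda(C\cap J_u)\quad\text{and}\quad\sigma(u):=f_u(1)-f_u(0).
\]
These are the density of $C$ in $J_u$ and the slope of the chord of $f$ over $J_u$.

\begin{proof}[Proof of Theorem A]
The set $C$ is closed, and $f$ is locally $\Q$-affine outside $C$ by
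Corollary~\ref{cor:rational}. A closed null set is nowhere dense, so it suffices to show
that $\lambda(C)=0$.

\medskip
The number $\delta(u)$ is the measure of the set of points of $(0,1)$ at which $f_u$ is
not locally affine. Hence $\delta(u)$ and $\sigma(u)$ depend only on $f_u$ up to an
additive constant. By Lemma~\ref{lem:splice}, the pair $(\delta(u),\sigma(u))$ takes at
most $2^{|Q|}$ values. We may therefore choose $u$ with $\delta(u)$ as large as possible
and, subject to this, with $\sigma(u)$ as large as possible.

\medskip
Both the measure of $C$ and the increment of $f$ add up over adjacent intervals. So for
every $n$,
\begin{equation}\label{eq:mean}
\delta(u)=\frac{1}{r^n}\sum_{t\in\Sigma_r^n}\delta(ut)
\quad\text{and}\quad
\sigma(u)=\frac{1}{r^n}\sum_{t\in\Sigma_r^n}\sigma(ut).
\end{equation}
No term of the first average exceeds $\delta(u)$, so every term equals $\delta(u)$. By
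the choice of $u$, no term of the second average then exceeds $\sigma(u)$, so every term
equals $\sigma(u)$. Thus $f(x)-\sigma(u)x$ has the same value at the endpoints of all the
intervals $J_{ut}$. These endpoints are dense in $J_u$, so by continuity $f$ is affine on
$J_u$.

\medskip
It follows that $C$ meets $J_u$ in at most two points, and $\delta(u)=0$. As $\delta(u)$
is maximal, $\delta$ vanishes identically. Its value at the empty word is $\lambda(C)$.
\end{proof}

\noindent The hypothesis $r=s$ enters in~\eqref{eq:mean}. In general the second sum
carries the factor $s^{-n}$ and is not an average. Indeed, as noted in~\cite{CRF},
Theorem A can fail when $r>s$.

\subsection{Proof of Theorem~\ref{thm:slopes}}
For $\alpha\in\R$, let $U(\alpha)$ be the set of points near which $f$ is affine with
slope $\alpha$. These sets are open and pairwise disjoint, and their union
$[0,1]\setminus C$ has measure one. On a connected component of $U(\alpha)$ the function
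$f(x)-\alpha x$ is locally constant, hence constant. If $U(\alpha)$ is nonempty, it
contains some $J_u$, so $\alpha=\sigma(u)$. This leaves finitely many $\alpha$, all
rational by Corollary~\ref{cor:rational}.

\medskip
It remains to see that $U(\alpha)$ is $r$-recognizable. Let $W$ be the set of
$u\in\Sigma_r^*$ for which $f_u$ is affine with slope $\alpha$. By
Lemma~\ref{lem:splice}, membership in $W$ depends only on $R(u)$. Since $R(ua)$ is
determined by $R(u)$ and the letter $a$, the set $W$ is a regular language, and
$W\Sigma_r^\omega$ is the language of a B\"uchi automaton. Moreover,
\begin{equation}\label{eq:rec}
x\in U(\alpha)\iff\text{every base $r$ expansion of $x$ lies in }W\Sigma_r^\omega.
\end{equation}
The forward implication holds because the intervals $J_u$ shrink to $x$ as $u$ runs
through the prefixes of an expansion of $x$. For the converse, choose a prefix in $W$ of
each of the one or two expansions of $x$. The corresponding intervals contain $x$, and
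their union is a neighborhood of $x$.

\medskip
Finally, infinite words $w,w'$ satisfy $v_r(w)=v_r(w')$ exactly when they are equal or
have the forms $ua(r-1)^\omega$ and $u(a+1)0^\omega$ in some order. A B\"uchi automaton
can check this condition, so~\eqref{eq:rec} and Fact~\ref{fact:buchi} show that
$U(\alpha)$ is $r$-recognizable.\qed

\section{Differentiability}

We return to arbitrary bases $r,s\geq2$ and prove Theorem B directly from
Section~\ref{s:mag}. As in~\cite{CRF}, we use Darboux's theorem: a derivative on an
interval has the intermediate value property.

\begin{thm}\label{thm:diff}
If $f$ is $(r,s)$-regular and differentiable, then $f$ is $\Q$-affine. If in addition
$r\neq s$, then $f$ is constant.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:splice}, the numbers $\sigma(u)=f_u(1)-f_u(0)$ form a finite set $S$.
Fix $x\in[0,1]$ and a base $r$ expansion of $x$, and let $u_n$ be its prefix of length
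$n$. For $a\leq x\leq b$ we have $f(b)-f(a)=f'(x)(b-a)+o(b-a)$ as $b-a\to 0$. Taking
$[a,b]=J_{u_n}$ gives
\[
f'(x)=\lim_{n\to\infty}(r/s)^n\sigma(u_n).
\]
If $r=s$, then $f'$ takes its values in $S$, and so is constant by Darboux's theorem. If
$r<s$, the limit is $0$. If $r>s$, the existence of the limit forces $\sigma(u_n)\to0$.
As $S$ is finite, $\sigma(u_n)=0$ for all large $n$, and again the limit is $0$. In each
case Corollary~\ref{cor:rational} finishes the proof.
\end{proof}

\begin{cor}
There is a polynomial time algorithm which, given a B\"uchi automaton $\calA$ recognizing
an $(r,s)$-regular function $f$, decides whether $f$ is differentiable.
\end{cor}

\begin{proof}
Using graph reachability, delete all states that lie on no accepting run. Consider the
following linear equations in unknowns $\alpha$, $\beta$, and $(c_q)_{q\in Q}$:
\[
c_q=\beta\quad\text{for }q\in I,
\qquad
s\,c_p=b-\alpha a+c_q\quad\text{for }(p,(a,b),q)\in\Delta.
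\]
If $r\neq s$, add the equation $\alpha=0$. Solvability of a linear system with integer
coefficients is decidable in polynomial time~\cite[Chapter 3]{Schrijver}. We show that
this system is solvable if and only if $f$ is differentiable. For $\alpha\in\R$, with
$\alpha=0$ if $r\neq s$, put
\[
\varphi(w\times y):=v_s(y)-\alpha v_r(w)=\sum_{i\geq 1}s^{-i}(y_i-\alpha w_i).
\]

Suppose there is a solution. Along an accepting run with states $q_0,q_1,\dots$ and
label $w\times y$, the equations give
\[
\beta=\sum_{i=1}^{n}s^{-i}(y_i-\alpha w_i)+s^{-n}c_{q_n}\quad\text{for all }n.
\]
Letting $n\to\infty$ yields $\varphi(w\times y)=\beta$. Hence $f(x)=\alpha x+\beta$ for
all $x$.

\medskip
Conversely, suppose $f$ is differentiable. By Theorem~\ref{thm:diff},
$f(x)=\alpha x+\beta$ with $\alpha=0$ if $r\neq s$. Let $L_q$ be the nonempty language
obtained from $\calA$ by making $q$ the only initial state. For $q\in I$, the function
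$\varphi$ has constant value $\beta$ on $L_q$. If $\varphi$ has constant value $c_p$ on
$L_p$ and $(p,(a,b),q)\in\Delta$, then every $w\times y\in L_q$ satisfies
\[
s\,c_p=s\,\varphi(aw\times by)=b-\alpha a+\varphi(w\times y).
\]
Since every state is reachable from $I$, it follows that $\varphi$ has a constant value
$c_q$ on each $L_q$, and that these values solve the system.
\end{proof}

\end{document}
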